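\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\bar\partial}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title{\bf All Knot Weight Systems Come from Symplectic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

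\begin{document}
\maketitle

\begin{abstract}
\noindent Qiu and Zabzine attach to a symplectic $NQ$-manifold with a representation a weight system valued in $Q$-cohomology. We show that these weight systems are complete, and that the holomorphic ones, of Rozansky--Witten type, already suffice. Up to any given order, a single smooth quasi-affine symplectic variety with vector bundles has weights that obey no linear relations besides AS, IHX and STU. Every numerical weight system in this range is obtained by integrating them against a compactly supported form. In particular, Rozansky--Witten weight systems of non-compact manifolds go beyond those of semisimple Lie superalgebras. The same variety detects all the graph cohomology in the given range, with vertices of any valence.
\end{abstract}

\section{Introduction}
By Kontsevich's theorem \cite{KonVas,BN}, finite type invariants of links are governed by \emph{weight systems}, that is, by linear functions on Jacobi diagrams that respect the AS, IHX and STU relations. Metric Lie algebras and superalgebras supply the familiar examples, but Vogel \cite{Vogel} found non-zero combinations of diagrams on which all the semisimple ones vanish. One can obtain every weight system from a Lie algebra object in a tensor category that is itself built from diagrams, see ref.~\cite{HV}. It is a different matter to obtain them all from finite dimensional geometry.

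Rozansky and Witten \cite{RW} constructed weight systems from hyperk\"ahler manifolds. Kapranov \cite{Kap} and Kontsevich \cite{KonRW} showed that a holomorphic symplectic manifold $M$ is enough, the weights then lying in $H^\bullet(M,\cO)$, and their constructions apply also to graph cocycles with vertices of higher valence. Vector bundles were included by Sawon \cite{Sawon} and by Roberts and Willerton \cite{RobWil}. The main theorem of Qiu and Zabzine (theorem 5.1 of ref.~\cite{QZ}) gives a weight system valued in $H_Q(\cM)$ for a symplectic $NQ$-manifold $\cM$ with a representation. Its principal application (sec.~6.1 there) is to $\cM=T_{(0,1)}[1]M$ and $Q=\db$, with $M$ any holomorphic symplectic manifold. Voglaire and Xu \cite{VX} have since treated symplectic Lie pairs.

These results show that the weights satisfy the IHX and STU relations, but not how much of the space of diagrams survives. Roberts and Sawon asked whether the Rozansky--Witten (RW) weight systems lie outside the span of the Lie algebraic ones, and conversely whether the latter can be realized as RW weight systems (sec.~4 of ref.~\cite{RS}, where the manifolds in view are hyperk\"ahler). Their list of problems also includes the use of higher graph cohomology. We know of no earlier answer to these questions, even for general holomorphic symplectic manifolds.

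Our main results are theorems \ref{main_A} and \ref{main_B}. Given an integer $a$, we construct a smooth quasi-affine symplectic variety $M$ with vector bundles. Theorem \ref{main_A} says that the whole graph cohomology of weight less than $a$, with Wilson loops and arbitrary valences, injects into $H^\bullet(M,\cO)=H_Q(\cM)$. Theorem \ref{main_B} says that the weight system of ref.~\cite{QZ} for this $\cM$ is injective on Jacobi diagrams with fewer than $a$ vertices, and that every numerical weight system on them has the form $D\mapsto\int_M\RW(D)\wedge\eta$. Both questions of Roberts and Sawon thus have a positive answer for holomorphic symplectic manifolds, the second one order by order. Our varieties are not compact and we do not give them hyperk\"ahler metrics. The compact hyperk\"ahler case is not settled here.

The difficulty is the following. It is easy to find a variety $B$ with a principal bundle, for a group of \emph{finite jets} of symplectic transformations, whose characteristic classes are independent. But the transition jets need not extend to a cocycle of actual transformations, so they do not define a manifold. We first rescale the jets by a parameter $t$. They then define an exact family of symplectic manifolds modulo a high power of $t$, and a class of weight $k$ is multiplied by $t^k$. Next we enlarge the base so that it carries an algebraic partition of unity with a pole of order $a$ at $t=0$, and use this to correct the errors. The correction does not change the family modulo $t^a$, so the classes of weight $k<a$ survive. Finally we add momenta conjugate to the base.

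Several ingredients are borrowed. The passage between graphs and invariant cochains is Kontsevich's \cite{KonFormal,CV}. The enlarged base is a degeneration of Jouanolou's affine bundle \cite{Jou}, the tube in sec.~\ref{sec_tube} is a N\'eron dilatation \cite{BLR}, and the correction of an approximate solution with a bounded loss of precision is in the spirit of Elkik \cite{Elkik}. The last step is a form of the minimal coupling of Sternberg and Weinstein \cite{Ste,Wei}.

In sec.~\ref{sec_CC} we define the characteristic classes and construct $B$. Section \ref{sec_fam}, the core of the paper, turns a bundle of jets into a family of symplectic manifolds, and sec.~\ref{sec_mom} turns the family into a single manifold. The graph complex and the main theorems are in sec.~\ref{sec_graph}, and sec.~\ref{sec_EX} gives applications. The appendix contains the continuity argument behind the integral formula.

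\tableofcontents

\section{Characteristic Classes}\label{sec_CC}
Everything is over $\CC$. The constructions of varieties are algebraic, but $H^\bullet(-,\cO)$ always means cohomology of the sheaf of \emph{holomorphic} functions.

By a \emph{pair} $(\GG,H)$ we mean a linear algebraic group $\GG=H\ltimes G$ with $H$ reductive and $G$ unipotent. A morphism of pairs is a homomorphism that respects the subgroups $H$. The quotient $\GG/H\cong G$ is an affine space, and its invariant forms make up the relative Chevalley--Eilenberg (CE) complex $C^\bullet(\Lie\GG,H)=C^\bullet(\fg)^H$, where $\fg=\Lie G$.

Let $\fB$ be a holomorphic principal $\GG$-bundle over a complex space $Z$, and let $\pi:\fB/H\to Z$ be the projection. The radial homotopy in the fibres shows that the complex $\pi_*\Omega^\bullet_\pi$ of relative holomorphic forms is a resolution of $\cO_Z$. Invariant forms on $\GG/H$ give global sections of this complex, so we obtain
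\[
\chi_{\fB}:\ H^\bullet(\fg)^H\longrightarrow H^\bullet(Z,\cO).
\]
This map is compatible with pull back in $Z$, and with extension of the structure group along a morphism of pairs, since both operations give maps of resolutions.

If $Z$ is a manifold, $\pi$ has a smooth section $\phi$. For a relative $q$-form $\alpha$, let $\phi^\sharp\alpha$ be the $(0,q)$-part of the pull back by $\phi$ of any local extension of $\alpha$ to an absolute holomorphic form. In other words, we insert $\db\phi$ in each slot of $\alpha$. Then
\begin{equation}\label{sharp}
\phi^\sharp:\ \pi_*\Omega^\bullet_\pi\longrightarrow\Omega_Z^{0,\bullet}
\end{equation}
is a map of resolutions of $\cO_Z$, so $\phi^\sharp c$ is a Dolbeault representative of $\chi_\fB(c)$.

\subsection{Jets of Darboux Charts}\label{sec_jets}
Fix a symplectic vector space $(V,\omega_0)$ with coordinate $x$, and put $\lambda_0=\frac12\omega_0(x,dx)$. Fix also $R\geq0$ and $W=W_1\oplus\cdots\oplus W_R$. We call $r=1,\dots,R$ the \emph{colours}; knots correspond to $R=1$. Consider formal transformations
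\[
(x,\zeta)\mapsto\big(g(x),h(x)\zeta\big),\qquad g(0)=0,\quad g^*\omega_0=\omega_0,\quad h(x)\in\prod_rGL(W_r)
\]
of $V\times W$. The terms of degree $k+1$ in $g$ and those of degree $k$ in $h$ are said to have \emph{weight} $k$. Let $\GG_N(V,W)$ be the algebraic group obtained by discarding all terms of weight $\geq N$, both in $(g,h)$ and in the equation $g^*\omega_0=\omega_0$. Then $\GG_N=H\ltimes G_N$ with $H=Sp(V)\times\prod_rGL(W_r)$, and $G_N$ has Lie algebra $\fg_N=L/L_{\geq N}$, where
\[
L=\bigoplus_{k\geq1}L_k,\qquad L_k=S^{k+2}V^*\ \oplus\ \bigoplus_rS^kV^*\otimes\End W_r .
\]
The first summand consists of Hamiltonians and the others of infinitesimal gauge transformations.

Write $C^\bullet_k(V,W)$ for the complex of $H$-invariant cochains of $L$ of total weight $k$, and $H^\bullet_k(V,W)$ for its cohomology. For $k<N$ this complex is a direct summand of $C^\bullet(\fg_N)$, because $H$ is reductive.

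By a \emph{symplectic family} we mean a holomorphic submersion $X\to Y$ of manifolds with a relative 2-form that is symplectic on each fibre, together with vector bundles $E_1,\dots,E_R$ on $X$. Suppose that the fibres have dimension $\dim V$ and that $E_r$ has rank $\dim W_r$. At each point of $X$, take the jets of Darboux charts of the fibre centred at that point, together with jets of frames of the $E_r$ along the fibre. By the Darboux theorem with parameters, these form a principal $\GG_N$-bundle $\fB_{X/Y}$. We get maps
\[
\chi_{X/Y}:\ H^q_k(V,W)\longrightarrow H^q(X,\cO),
\]
which do not depend on $N>k$. If $Y$ is a point and $X=M$, we write $\fB_M$ and $\chi_M$. For $R=0$ this is the map of sec.~6 of ref.~\cite{KonRW}.

\begin{remark}
A smooth section $\phi$ of $\fB_M/H$ is a finite jet of what ref.~\cite{QZ} calls a holomorphic exponential map. Its part of weight one is a torsion free symplectic connection on $TM$ and a connection on each $E_r$. The part of weight one of $\db\phi$ consists of their $(1,1)$-curvatures, which represent the Atiyah classes. Up to normalization, these are the vertices $\Theta_3$ and $\widehat T_1$ of sec.~6.1 of ref.~\cite{QZ}.
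\end{remark}

\subsection{A Classifying Variety}\label{sec_B}
Embed $G_N$ as a closed subgroup of some $SL_n$ and put $B=SL_n/G_N$. By Chevalley's theorem, $G_N$ is the stabilizer of a line in a representation of $SL_n$. Being unipotent, it is also the stabilizer of a vector spanning that line. So $B$ is an orbit in a vector space, and hence a smooth connected quasi-affine variety. Let $\fB$ be the principal $G_N$-bundle $\pi:SL_n\to B$, with $G_N$ regarded as the pair $(G_N,1)$.

\begin{proposition}\label{prop_B}
The map $\chi_\fB:H^\bullet(\fg_N)\to H^\bullet(B,\cO)$ has a left inverse $\mathrm{av}$.
\end{proposition}
\begin{proof}
The sheaves $\pi_*\Omega^q_\pi=\pi_*\cO\otimes\wedge^q\fg_N^*$ are acyclic, since $SL_n$ is Stein and so are the preimages of small balls in $B$. Hence $H^\bullet(B,\cO)$ is the cohomology of $\fg_N$ with coefficients in the holomorphic functions on $SL_n$, and $\chi_\fB$ is induced by the inclusion of the constants. Averaging over $SU(n)$ sends $1$ to $1$, and it kills derivatives along left invariant vector fields from $\mathfrak{su}(n)$. On holomorphic functions it therefore kills derivatives along all of $\mathfrak{sl}_n$. So it is a $\fg_N$-linear retraction onto the constants, and it induces $\mathrm{av}$.
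\end{proof}

For $t\in\CC$ define an endomorphism of $G_N$ by
\[
\delta_t(g,h)=\big(t^{-1}g(tx),\,h(tx)\big).
\]
It multiplies the terms of weight $k$ by $t^k$, so it is polynomial in $t$. If $\gamma_{ij}$ is a cocycle for $\fB$, then $\delta_t(\gamma_{ij})$ is the cocycle of a bundle $\fB^t$ over $B\times\CC$. In local trivializations, $\delta_t$ defines a fibre preserving map $\fB\times\CC\to\fB^t$, which pulls an invariant form $c$ of weight $k$ back to $t^kc$. Restricting to
\[
B_a=B\times\Spec\CC[t]/(t^a),
\]
we get, for a class $c$ of weight $k$,
\begin{equation}\label{scaling}
\chi_{\fB^t}(c)\big|_{B_a}=t^k\chi_\fB(c)\ \in\ H^\bullet(B_a,\cO)=H^\bullet(B,\cO)\otimes\CC[t]/(t^a).
\end{equation}

\section{Symplectic Families from Jets}\label{sec_fam}
In this section all objects are algebraic, and $\cO$ of an open set denotes its regular functions. Fix $a\geq1$ and put
\[
s=t^a,\qquad N=12a .
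\]
We keep $B$ and $\fB$ from sec.~\ref{sec_B}. The section is devoted to the proof of the following statement.

\begin{proposition}\label{prop_family}
There are a smooth morphism $X\to Y$ of smooth connected quasi-affine varieties, of relative dimension $\dim V$, vector bundles $E_r$ of rank $\dim W_r$ on $X$, a finite open cover $X_i$ of $X$, relative 1-forms $\mu_i$ on $X_i$, functions $f_{ij}$ on $X_i\cap X_j$, and a closed embedding $o:B_a\to X$, such that:
\begin{enumerate}
\item $\mu_i-\mu_j=d_{X/Y}f_{ij}$ and $f_{ij}+f_{jl}=f_{il}$, and the relative 2-form $d_{X/Y}\mu_i$ is non-degenerate;
\item if $\mathcal I$ is the ideal of $o(B_a)$, then $\mu_i\in\mathcal I\,\Omega^1_{X/Y}$ and $f_{ij}\in\mathcal I^2$;
\item $o^*\fB_{X/Y}$ is the $\GG_N$-bundle induced from $\fB^t|_{B_a}$.
\end{enumerate}
\end{proposition}

Cover $B$ by finitely many non-empty affine open sets $U_i=\{\sigma_i\neq0\}$, $i\in I$, with $\sigma_i\in\cO(B)$. Multiple indices on open sets denote intersections. As $G_N$ is unipotent, $\fB$ is trivial over each $U_i$; let $\gamma_{ij}$ be its cocycle. Write $\delta_t(\gamma_{ij})=(g_{ij},h_{ij})$, regarded as polynomials in $x$ and $t$ with coefficients in $\cO(U_{ij})$. Then $g_{ij}(0)=0$, $g_{ii}=\mathrm{id}$ and $h_{ii}=1$. Since terms of weight $k$ carry $t^k$, we have
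\begin{equation}\label{cocycle}
g_{li}\circ g_{ij}\equiv g_{lj},\qquad(h_{li}\circ g_{ij})\,h_{ij}\equiv h_{lj},\qquad g_{ij}^*\omega_0\equiv\omega_0\pmod{s^{12}}.
\end{equation}
Forms here involve only $dx$. By the polynomial Poincar\'e lemma there are polynomials $F_{ij}$ with
\begin{equation}\label{Fcocycle}
g_{ij}^*\lambda_0-\lambda_0\equiv dF_{ij},\qquad F_{li}\circ g_{ij}+F_{ij}\equiv F_{lj}\pmod{s^{12}}.
\end{equation}
We take $F_{ij}$ with no constant or linear term in $x$, which is possible because $g_{ij}^*\lambda_0-\lambda_0$ vanishes at $x=0$. The second congruence then holds because its two sides vanish at $x=0$ and have congruent differentials.

\subsection{The Tube}\label{sec_tube}
The charts $U_i\times\CC\times V$ glue only modulo $s^{12}$. We embed them in one ambient space and thicken them, and the thickenings will glue exactly.

Choose $e$ so large that $\sigma_l^eg_{li}$ and $\sigma_l^eh_{li}$ have coefficients in $\cO(U_i)$ for all $i,l$. Over $U_i\times\CC$ define
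\[
\iota_i(x)=\big(\sigma_l^eg_{li}(x)\big)_{l\in I}\in V^I,\qquad
\kappa_i(x)=\big(\sigma_l^eh_{li}(x)\big)_{l\in I}:W\to W^I,\qquad
\pr_i(z)=\sigma_i^{-e}z_i,
\]
where the linear map $\pr_i$ is used both on $V^I$ and on $W^I$. It is a left inverse of $\iota_i$ and of $\kappa_i(x)$. Over $U_{ij}$ we have
\begin{equation}\label{iota}
\iota_i\circ g_{ij}\equiv\iota_j,\qquad(\kappa_i\circ g_{ij})\,h_{ij}\equiv\kappa_j\pmod{s^{12}}.
\end{equation}
Indeed, the $l$-th components agree over the dense subset $U_{ijl}$ by Eq.~\ref{cocycle}.

On $U_i\times\CC^*\times V^I$, with $z\in V^I$, introduce the coordinates
\[
x_i=\pr_i(z)\in V,\qquad y_i=s^{-6}\big(z-\iota_i(x_i)\big)\in\ker\pr_i=V^{I\setminus\{i\}}.
\]
Let $T_i=U_i\times\CC\times V\times V^{I\setminus\{i\}}$ be the variety with these coordinates in which $t=0$ is allowed. On $T_i$ we have the idempotent matrices
\[
P_i=D\iota_i(x_i)\,\pr_i\in\End V^I,\qquad P_i^{(r)}=\kappa_i(x_i)\,\pr_i\big|_{W_r^I}\in\End W_r^I,
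\]
of ranks $\dim V$ and $\dim W_r$. Here $D$ is the derivative in $x$. Note that $\ker P_i=V^{I\setminus\{i\}}$.

\begin{proposition}\label{prop_tube}
The $T_i$ glue to a variety $T$, smooth and affine over $B\times\CC$, in which $T_i$ is the preimage of $U_i$. On $T_{ij}$ we have, modulo $s^6$,
\begin{gather}
x_i\equiv g_{ij}(x_j),\qquad y_i\equiv(1-P_i)y_j,\qquad\kappa_i(x_i)h_{ij}(x_j)\equiv\kappa_j(x_j),\label{trans}\\
P_iP_j\equiv P_j,\qquad P_i^{(r)}P_j^{(r)}\equiv P_j^{(r)}.\label{PP}
\end{gather}
\end{proposition}
\begin{proof}
Work on the part of $T_j$ lying over $U_{ij}$. There $z=\iota_j(x_j)+s^6y_j$, so $x_i=g_{ij}(x_j)+s^6\pr_i(y_j)$. Taylor's formula and Eq.~\ref{iota} give
\[
z-\iota_i(x_i)\equiv s^6\big(y_j-D\iota_i(x_i)\,\pr_i(y_j)\big)\pmod{s^{12}}.
\]
So $x_i$ and $y_i$ are regular there, and the first two congruences hold. By symmetry, the parts of $T_i$ and $T_j$ over $U_{ij}$ have the same coordinate ring inside the function field of $B\times\CC\times V^I$. This gives the gluing. The third congruence follows from Eq.~\ref{iota}, and it implies the one for $P^{(r)}$. Differentiating Eq.~\ref{iota} gives $D\iota_j(x_j)\equiv D\iota_i(x_i)Dg_{ij}(x_j)$, which implies the one for $P$.
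\end{proof}

Put $\lambda_i=x_i^*\lambda_0$, a 1-form on $T_i$ relative to $B\times\CC$, and regard $F_{ij}$ as the function $F_{ij}(x_j)$ on $T_{ij}$. With $d$ the relative differential, Eqs.~\ref{Fcocycle} and \ref{trans} give
\begin{equation}\label{forms}
\lambda_i-\lambda_j\equiv dF_{ij},\qquad F_{li}+F_{ij}\equiv F_{lj}\pmod{s^6}.
\end{equation}

\subsection{A Partition of Unity with Poles}
For an integer $\nu\geq1$, to be chosen shortly, let
\[
Y=\Big\{(b,t,m)\in B\times\CC\times\CC^I:\ \sum_l\sigma_l(b)^\nu m_l=s\Big\},\qquad\rho_l=\frac{\sigma_l^\nu m_l}{s},\qquad\sum_l\rho_l=1.
\]
Over $U_i$ the equation can be solved for $m_i$, so $Y$ is a bundle of affine spaces over $B\times\CC$. Its subscheme $\{m=0\}$ is $B_a$. Put $T'=T\times_{B\times\CC}Y$. This is a smooth connected quasi-affine variety, and its divisor $\{t=0\}$ is connected. Let $T'_i$ be the preimage of $U_i$.

For $q\in\mathbb Z$ we write $O(s^q)$ for $s^q$ times something regular on the open set in question. The basic estimate is as follows. Let $\mathcal U$ be one of the affine sets $T_i$, $T_{ij}$. Then, for $\nu$ large enough,
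\begin{equation}\label{average}
u_l=O(s^q)\ \text{on}\ \mathcal U\cap T_l\ \text{for all}\ l\quad\Longrightarrow\quad\sum_l\rho_lu_l=O(s^{q-1})\ \text{on the preimage of}\ \mathcal U\ \text{in}\ T'.
\end{equation}
Indeed, $s^{-q}u_l\in\cO(\mathcal U)[1/\sigma_l]$, so $\sigma_l^\nu s^{-q}u_l$ is regular on $\mathcal U$ for large $\nu$. The same holds, component by component, for vectors, matrices and relative forms.

We shall use Eq.~\ref{average} for the matrices $P_l$, $P_l^{(r)}$ and the vectors $y_l$, with $q=0$, and for the errors in Eqs.~\ref{trans}, \ref{PP} and \ref{forms}, with $q=6$. These are finitely many data on $T$, and $T$ does not depend on $\nu$. We fix one $\nu$ that works for all of them.

Call $T''\to T'$ a \emph{neighbourhood} if it is \'etale, it is an isomorphism over $\{t=0\}$, and $T''$ is connected and quasi-affine. Such a map is an isomorphism modulo every power of $t$. Finitely many neighbourhoods have a common refinement, namely the component of their fibre product that contains $\{t=0\}$.

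\begin{proposition}\label{prop_bundle}
On some neighbourhood $T''$ there are subbundles $S$ and $E_r$ of the trivial bundles $V^I$ and $W_r^I$ which, over each $U_i$, agree modulo $s^3$ with $\im P_i$ and $\im P_i^{(r)}$. Moreover, $V^I/S$ has a global section $\bar y$ which over each $U_i$ agrees modulo $s^2$ with the class of $y_i$.
\end{proposition}
\begin{proof}
Put $P=\sum_l\rho_lP_l$. By Eqs.~\ref{PP} and \ref{average}, on $T'_i$,
\[
P=O(s^{-1}),\qquad PP_i=P_i+O(s^5),\qquad P_iP=P+O(s^5).
\]
Hence $P^2=PP_iP+O(s^4)=P_iP+O(s^4)=P+O(s^4)$. So $\Delta=s^{-4}(P^2-P)$ is regular on all of $T'$.

We now correct $P$ to an exact idempotent. Adjoin to $T'$ a matrix $u$ subject to
\[
u+s^4u^2=\Delta,
\]
and put $w=1+2s^4u$ and $J=2P-1$. Then $w^2=1+4s^4\Delta=J^2$. The derivative of the equation with respect to $u$ is the operator $\dot u\mapsto\frac12(w\dot u+\dot uw)$. At $t=0$ the equation reads $u=\Delta$ and this operator is the identity. Take the open set where the operator and $w$ are invertible. Its component containing $\{t=0\}$ is a neighbourhood $T''$. On it
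\[
w[w,J]+[w,J]w=[w^2,J]=0,
\]
so $[w,J]=0$. Therefore $\Pi=\frac12(1+Jw^{-1})$ is an idempotent, regular where $t\neq0$. Since $J=O(s^{-1})$ and $w^{-1}=1+O(s^4)$,
\begin{equation}\label{Pi}
\Pi=P+O(s^3),\qquad\Pi P_i=P_i+O(s^3).
\end{equation}
The rank of $\Pi$ is the constant $\Tr\Pi=\Tr P+O(s^3)$. As $\Tr P=\sum_l\rho_l\Tr P_l=\dim V$, this rank is $\dim V$.

Define $S=\im\Pi$ where $t\neq0$. By Eq.~\ref{Pi}, $\Pi P_i$ is regular over $U_i$, and near $\{t=0\}$ it is fibrewise injective on $\im P_i$. Its image there is a subbundle, which equals $\im\Pi$ where $t\neq0$, since it is contained in $\im\Pi$ and has the same rank. A subbundle is determined by its restriction to a dense open set, so these extensions of $S$ across $t=0$ agree with each other. Modulo $s^3$ they equal $\im P_i$. The same argument applied to $P_i^{(r)}$ gives $E_r$, and we pass to a common neighbourhood.

Finally, put $y=\sum_l\rho_ly_l=O(s^{-1})$. By Eqs.~\ref{trans} and \ref{average}, $(1-P_i)y=y_i+O(s^5)$. With Eq.~\ref{Pi} this gives
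\[
y-\Pi P_iy=y_i+O(s^2).
\]
Where $t\neq0$, the left side has the same class modulo $S$ as $y$. So the class $\bar y$ of $y$ extends regularly across $t=0$ and has the stated form.
\end{proof}

\subsection{Cutting Out the Family}
\begin{proof}[Proof of prop.~\ref{prop_family}]
Let $X\subset T''$ be the zero scheme of $\bar y$. Over $U_i$ and modulo $s^2$, the bundle $V^I/S$ is identified with $\ker P_i$, and $\bar y$ becomes the coordinate $y_i$. So at each point of $X$ with $t=0$, the derivative of $\bar y$ along the fibres of the smooth map $T''\to Y$ is surjective. Thus $X\to Y$ is smooth of relative dimension $\dim V$ near $\{t=0\}$.

Let $X_i\subset X$ and $Y_i\subset Y$ be the preimages of $U_i$. Modulo $s^2$, the function $x_i$ identifies $X_i$ with $Y_i\times V$, and $\kappa_i(x_i)$ is a frame of $\bigoplus_rE_r$. By Eq.~\ref{trans}, these charts and frames are related by
\begin{equation}\label{gluing}
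x_i=g_{ij}(x_j),\qquad\zeta_i=h_{ij}(x_j)\zeta_j\pmod{s^2}.
\end{equation}

Now define on $T'_i$ and $T'_{ij}$ respectively
\[
\mu_i=\sum_l\rho_l(\lambda_l-dF_{li}),\qquad f_{ij}=\sum_l\rho_l(F_{lj}-F_{li}).
\]
By Eqs.~\ref{forms} and \ref{average} they are regular, and
\begin{equation}\label{muf}
\mu_i=\lambda_i+O(s^5),\qquad f_{ij}=F_{ij}+O(s^5).
\end{equation}
The $\rho_l$ are constant along the fibres over $Y$. Hence $\mu_i-\mu_j=df_{ij}$ and $f_{ij}+f_{jl}=f_{il}$ hold \emph{exactly}. Pull these data back to $X$. At $t=0$ the form $d\mu_i$ is $x_i^*\omega_0$, which is non-degenerate. Replace $X$ by a connected open neighbourhood of its connected subset $\{t=0\}$, on which $X\to Y$ is smooth and $d\mu_i$ is non-degenerate. This gives item 1.

On $\{m=0\}=B_a\subset Y$ we have $s=0$. Since $g_{ij}(0)=0$, the equations $m=0$, $x_i=0$ define a closed embedding $o:B_a\to X$. Its ideal contains $s$ and the components of $x_i$. Item 2 now follows from Eq.~\ref{muf}, because $\lambda_0$ vanishes at $x=0$ and $F_{ij}$ vanishes there to second order.

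Over $B_a$, the $x_i$ are Darboux charts centred at $o$. Together with the frames $\kappa_i$ they give local sections of $o^*\fB_{X/Y}$. By Eq.~\ref{gluing}, the cocycle of these sections is $(g_{ij},h_{ij})=\delta_t(\gamma_{ij})$. This is item 3.
\end{proof}

\section{Adding the Momenta}\label{sec_mom}
The variety $X$ is symplectic only along the fibres. We supply conjugate momenta for the coordinates of $Y$. Let
\[
M_i=\big\{\xi\in T^*X_i:\ \xi\ \text{restricts to}\ \mu_i\ \text{on the tangent space of the fibre}\big\},
\]
and glue $M_j$ to $M_i$ by $\xi_i=\xi_j+df_{ij}$, where $d$ is now the absolute differential. By item 1 of prop.~\ref{prop_family}, this defines a bundle of affine spaces $\varpi:M\to X$. So $M$ is a smooth connected quasi-affine variety. We equip it with the bundles $\varpi^*E_r$. By item 2, the local sections $\xi_i=0$ over $o(B_a)$ lie in $M_i$ and agree on overlaps. They define a lift
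\[
\tilde o:B_a\to M,\qquad\varpi\circ\tilde o=o.
\]

Translation by an exact form preserves the canonical 2-form of a cotangent bundle, so $M$ inherits a closed algebraic 2-form $\omega$. Choose local holomorphic coordinates $b\in U=\CC^{\dim Y}$ on $Y$, and fibrewise Darboux coordinates $x\in V$ on $X$. Locally $\mu_i=\lambda_0(x)+d_{X/Y}F$ for some function $F$. The points of $M_i$ are then $\xi=\lambda_0(x)+dF+p\cdot db$ with $p\in U^*$, and
\begin{equation}\label{darboux}
\omega=\omega_0(x)+dp\wedge db .
\end{equation}
Thus $M$ is symplectic, with local model $\tilde V=U\oplus V\oplus U^*$.

The next proposition says that the new directions do not contribute to the classes. Its proof counts momenta, much as the remark on conjugate momenta in sec.~6.1 of ref.~\cite{QZ} does.

\begin{proposition}\label{prop_mom}
Let $\tilde c\in C^q_k(\tilde V,W)$ be a cocycle with $k<N$, and let $c\in C^q_k(V,W)$ be its restriction to the elements that depend on $x$ alone. Then $\chi_M(\tilde c)=\varpi^*\chi_{X/Y}(c)$.
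\end{proposition}
\begin{proof}
Let $\KK\subset\GG_N(\tilde V,W)$ be the subgroup of jets for which the new $b$ depends only on $b$, while the new $x$ and the matrix $h$ depend only on $(b,x)$. The linear parts of such jets are block triangular, so $\KK$ forms a pair with $GL(U)\times H$. There are two morphisms of pairs
\[
\GG_N(\tilde V,W)\longleftarrow\KK\longrightarrow\GG_N(V,W).
\]
The first is the inclusion. The second sets $b=0$ and forgets $p$; the resulting jet is symplectic because $\omega$ restricts to $\omega_0(x)$ on $b=0$.

Take the charts of Eq.~\ref{darboux}, translated so as to be centred at each point, with frames pulled back from $X$. Their transition jets lie in $\KK$. The $\KK$-bundle so defined induces $\fB_M$ along the first morphism and $\varpi^*\fB_{X/Y}$ along the second. It is therefore enough to show that $\tilde c$ and $c$ pull back to the same cochain of $\Lie\KK$.

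An element of $\Lie\KK$ consists of a Hamiltonian $p\cdot v(b)+f(b,x)$ and a matrix $A(b,x)$. Its image under the second morphism is $(f(0,x),A(0,x))$. Both cochains ignore the terms of weight zero. Define the charge of a monomial to be its degree in $b$ minus its degree in $p$. In positive weight $v$ is at least quadratic. So every monomial that occurs has charge $\geq0$, with equality only if it contains neither $b$ nor $p$. But $\tilde c$ is invariant under $(b,x,p)\mapsto(\epsilon b,x,\epsilon^{-1}p)$, so it vanishes on a tuple of monomials unless their total charge is zero. Only the monomials in $x$ contribute, as required.
\end{proof}

Let $\tau_k:H^q(M,\cO)\to H^q(B,\cO)$, for $k<a$, be the pull back by $\tilde o$ followed by taking the coefficient of $t^k$. Combining props.~\ref{prop_mom}, \ref{prop_family}, \ref{prop_B} and Eq.~\ref{scaling}, we find for a cocycle $\tilde c$ of weight $k'<a$
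\begin{equation}\label{key}
\tilde o^*\chi_M(\tilde c)=o^*\chi_{X/Y}(c)=t^{k'}\chi_\fB(c),\qquad
\mathrm{av}\big(\tau_k\,\chi_M(\tilde c)\big)=\begin{cases}[c]&k=k',\\0&k\neq k'.\end{cases}
\end{equation}

\begin{remark}
Nothing has been assumed so far about the size of $V$ and $W$. The equality $o^*\chi_{X/Y}(c)=t^{k'}\chi_\fB(c)$ holds for every cocycle $c\in C^\bullet_{k'}(V,W)$. So for families the map $\chi_{X/Y}$ is injective on $\bigoplus_{k<a}H^\bullet_k(V,W)$ in every fibre dimension, unstable classes included.
\end{remark}

\section{Graph Complex}\label{sec_graph}
\subsection{Graphs as Invariant Cochains}
This subsection recalls Kontsevich's correspondence \cite{KonFormal,CV}, in a version with Wilson loops as in ref.~\cite{QZ}. We include the argument because we need to know that there are no extra relations.

A \emph{graph} has any number of oriented circles, each with a colour and at least one vertex on it. The vertices on circles are \emph{peripheral} and the others are \emph{internal}. Vertices are joined by edges, and arcs of circles are not counted as edges. An internal vertex has $n\geq3$ half-edges and weight $n-2$. A peripheral vertex has $n\geq1$ half-edges and weight $n$. Graphs need not be connected.

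A graph $\Gamma$ with $q$ vertices and total weight $k$ defines, up to sign, a cochain $c_\Gamma\in C^q_k(V,W)$. One puts Hamiltonians at the internal vertices and $\End W_r$-valued polynomials at the peripheral vertices of colour $r$. One then contracts with $\omega_0^{-1}$ along the edges, takes traces along the circles, and antisymmetrizes.

We use the fundamental theorems of invariant theory \cite{Weyl} in the following form. The $Sp(V)$-invariant functionals on $(V^*)^{\otimes n}$ are spanned by the complete pairings, and these are independent if $\dim V\geq n$. The $GL(W_r)$-invariant functionals on $(\End W_r)^{\otimes n}$ are spanned by the products of traces indexed by permutations, and these are independent if $\dim W_r\geq n$. A graph of weight $k$ has at most $3k$ half-edges and at most $k$ peripheral vertices. So in the \emph{stable range}
\begin{equation}\label{stable}
\dim V\geq3k,\qquad\dim W_r\geq k,
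\end{equation}
the graphs with labelled vertices and half-edges form a basis of the invariants of the relevant tensor products. The space $C^q_k(V,W)$ is obtained by taking coinvariants under relabelling, which permutes this basis up to signs. It therefore has the basis $c_\Gamma$, where $\Gamma$ runs over the graphs on which no automorphism acts by $-1$.

Restriction from a larger $(V,W)$ to a smaller one is a map of complexes, and it sends $c_\Gamma$ to $c_\Gamma$. So it is an isomorphism in the stable range. The common complex is the \emph{graph complex} $\cG_k^\bullet$, whose differential expands vertices. It maps to $C^\bullet_k(V,W)$ for all $V$ and $W$, so $\chi_M$ is defined on $H^\bullet(\cG_k)$ for every holomorphic symplectic manifold with $R$ vector bundles.

\begin{definition}
A \emph{Jacobi diagram} (a chord diagram, in the language of ref.~\cite{QZ}) has exactly one oriented circle of each colour, possibly without vertices. Its peripheral vertices have one half-edge, and its internal vertices have three, cyclically ordered. We write $\cA_k$ for the span of the Jacobi diagrams with $k$ vertices, modulo AS, IHX and STU \cite{BN}. The order of such a diagram is $k/2$.
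\end{definition}

\begin{proposition}\label{prop_top}
Erasing the circles without vertices and applying $\Gamma\mapsto c_\Gamma$, with the signs specified below, gives an injection $\cA_k\to H^k(\cG_k)$, $D\mapsto[c_D]$.
\end{proposition}
\begin{proof}
Work in the stable range. We have $\cG_k^{k+1}=0$, $\cG^k_k=(\wedge^kL_1^*)^H$ and $\cG_k^{k-1}=(L_2^*\otimes\wedge^{k-2}L_1^*)^H$. Let $L$ act on $W$-valued functions by first order operators, and write a basis of $L_1$ as
\[
e_\alpha=\tfrac12C_\alpha(x,x)\cdot\partial_x-A_\alpha(x),
\]
where $\omega_0(C_\alpha(u,v),w)$ is totally symmetric. Let $\theta^\alpha$ be the dual basis, regarded as odd generators of $\Lambda=\wedge^\bullet L_1^*$. Let $\bar V$ be $V$ made odd, so that $\omega_0$ is an even supersymmetric form on it. Define an even $\Lambda$-linear bracket on $\Lambda\otimes\bar V$ and an action on $\Lambda\otimes W$ by
\[
[\bar u,\bar v]=\theta^\alpha\,\overline{C_\alpha(u,v)},\qquad\bar u\cdot\zeta=\theta^\alpha A_\alpha(u)\zeta .
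\]
The bracket is antisymmetric in the graded sense, and the form is invariant. The contraction rule for metric Lie superalgebras \cite{Vai} uses only these properties. It assigns an element of $\wedge^kL_1^*$ to each graph with $k$ vertices of weight one and cyclic orders at the internal vertices. This element is $\pm c_\Gamma$, and we use it to fix the sign.

All the tensors being contracted are even and the form is supersymmetric. So a relabelling changes the contraction only by the signs of the permutations of half-edges at internal vertices. This is true before antisymmetrization as well, as one sees by using a separate copy of the $\theta^\alpha$ at each vertex. By the description of the basis above, $\cG_k^k$ is the span of these graphs modulo AS alone.

The CE differential vanishes on $L_1^*$, and it sends the canonical element of $L_2^*\otimes L_2$ to $\pm(\theta^\alpha e_\alpha)^2$. Now
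\[
(\theta^\alpha e_\alpha)^2=\theta^\alpha\theta^\beta\Big(\tfrac12C_\beta\big(C_\alpha(x,x),x\big)\cdot\partial_x+A_\alpha(x)A_\beta(x)-\tfrac12A_\beta\big(C_\alpha(x,x)\big)\Big).
\]
The polarizations in $x$ of the vector field part and of the matrix part are
\[
[[\bar u,\bar v],\bar w]+[[\bar v,\bar w],\bar u]+[[\bar w,\bar u],\bar v]
\qquad\text{and}\qquad
\bar u\cdot(\bar v\cdot\zeta)+\bar v\cdot(\bar u\cdot\zeta)-[\bar u,\bar v]\cdot\zeta .
\]
These are the IHX and STU combinations. The space $\cG^{k-1}_k$ is spanned by the graphs with one vertex of weight two and all others of weight one. Up to a non-zero factor, the differential replaces that vertex by the IHX combination if it is internal, and by the STU combination if it is peripheral. Hence $H^k(\cG_k)$ is the span of the graphs with all vertices of weight one, modulo exactly AS, IHX and STU.

The relations preserve the number of circles of each colour that carry vertices. So erasing empty circles identifies $\cA_k$ with the direct summand in which each colour occurs at most once.
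\end{proof}

For a Jacobi diagram $D$ with $k$ vertices put
\[
\RW(D)=\Big(\prod_{r\ \text{empty in}\ D}\operatorname{rk}E_r\Big)\,\chi_M(c_D)\ \in\ H^k(M,\cO).
\]
By Eq.~\ref{sharp} and the remark in sec.~\ref{sec_jets}, this class is represented by contracting the vertices $\Theta_3$ and $\widehat T_1$ along $D$. So, up to conventional non-zero factors, it is the weight that theorem 5.1 and sec.~6.1 of ref.~\cite{QZ} assign to $D$ in $H_Q(T_{(0,1)}[1]M)$. It is also the RW weight of refs.~\cite{Kap,Sawon,RobWil}.

\subsection{Completeness}
We can now state the first main theorem, which concerns graphs of all valences.

\begin{theorem}\label{main_A}
For all integers $a\geq1$ and $R\geq0$ there is a smooth connected quasi-affine variety $M$, with an algebraic symplectic form and $R$ algebraic vector bundles, such that
\[
\chi_M:\ \bigoplus_{k<a}H^q(\cG_k)\longrightarrow H^q(M,\cO)=H^{0,q}_{\db}(M)
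\]
is injective for every $q$. Moreover, every linear functional on the left side has the form $c\mapsto\int_M\chi_M(c)\wedge\eta$, where $\eta$ is a smooth, compactly supported, $\db$-closed form of type $(\dim M,\dim M-q)$.
\end{theorem}
\begin{proof}
Choose $\dim V\geq3a$ and $\dim W_r\geq a$, and construct $B$, $X$ and $M$ as in secs.~\ref{sec_B}, \ref{sec_fam} and \ref{sec_mom}. By Eq.~\ref{stable}, for $k<a$ the maps
\[
\cG_k^\bullet\to C_k^\bullet(\tilde V,W)\to C_k^\bullet(V,W)
\]
are isomorphisms. So $\bigoplus_{k<a}H^q(\cG_k)$ is a direct summand of $H^q(\fg_N)$. By Eq.~\ref{key}, the composite of $\chi_M$ with $\sum_{k<a}\mathrm{av}\circ\tau_k$ is the inclusion of this summand. Hence $\chi_M$ is injective. A functional on the summand extends to $H^q(\fg_N)$, and prop.~\ref{prop_eta} in the appendix provides the form $\eta$.
\end{proof}

The second main theorem is the converse to the existence theorem of Qiu and Zabzine.

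\begin{theorem}\label{main_B}
Let $M$ be as in theorem \ref{main_A}, let $\cM=T_{(0,1)}[1]M$ with $Q=\db$, and let $k<a$. Then the weight system
\[
\RW:\ \cA_k\longrightarrow H^k_Q(\cM)=H^k(M,\cO)
\]
is injective. For every numerical weight system $\mathsf w:\cA_k\to\CC$ there is a smooth, compactly supported, $\db$-closed form $\eta_{\mathsf w}$ on $M$ such that
\[
\mathsf w(D)=\int_M\RW(D)\wedge\eta_{\mathsf w}\qquad\text{for all}\ D\in\cA_k.
\]
\end{theorem}
\begin{proof}
The space $\cA_k$ is a direct sum indexed by the set of empty circles, and the product of ranks in $\RW$ is a non-zero constant on each summand. By prop.~\ref{prop_top}, $\RW$ is therefore the composite of an injection $\cA_k\to H^k(\cG_k)$ with $\chi_M$. Extend $\mathsf w$ along this injection and apply theorem \ref{main_A}.
\end{proof}

\begin{remark}
The dependence of $M$ on $a$ cannot be removed, since $H^k(M,\cO)=0$ for $k>\dim M$, whereas $\cA_k\neq0$ for every even $k$. We have made no attempt to keep $\dim M$ small.
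\end{remark}

\section{Examples}\label{sec_EX}
\begin{example}[Beyond Lie superalgebras]
Take $R=1$. Vogel \cite{Vogel} proved that for some $k$ there is a non-zero $D\in\cA_k$ that is killed by all weight systems coming from semisimple Lie algebras and superalgebras. For $a>k$, theorem \ref{main_B} gives $\RW(D)\neq0$ and a form $\eta$ with $\int_M\RW(D)\wedge\eta=1$. This RW weight system is not in the span of the semisimple ones.
\end{example}

\begin{example}[Lie algebra weight systems]
Conversely, apply theorem \ref{main_B} to the weight system of a metric Lie algebra or superalgebra with a representation. In every order below $a/2$ it is realized on $M$. The variety and the bundle are the same for all Lie algebras and representations, and only $\eta$ changes.
\end{example}

\begin{example}[Vassiliev invariants]
Let $v$ be a complex valued invariant of order at most $n$ of oriented links with $R$ ordered components. The universality of the Kontsevich integral $\sum_iZ_i$ \cite{KonVas,BN} says that $v=\sum_{i\leq n}\mathsf w_i\circ Z_i$ for certain weight systems $\mathsf w_i$ on $\cA_{2i}$. Here we give each component the zero framing. For $a>2n$ we obtain, for every link $\mathcal L$,
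\[
v(\mathcal L)=\sum_{i\leq n}\int_M\RW\big(Z_i(\mathcal L)\big)\wedge\eta_{\mathsf w_i}.
\]
So the RW link invariant of one variety contains all Vassiliev invariants of order at most $n$.
\end{example}

\begin{example}[Classes that are not tri-valent]
Take $R=0$. The graph cohomology has non-zero classes of odd degree in each of the weights $10,12,\dots,20$, the first being of degree $7$ and weight $10$; see theorem 1.3 of ref.~\cite{MSS} and the discussion after it, where the first class is credited to Gerlits. Tri-valent graphs have an even number of vertices, so these classes do not come from them. For $a>20$ all of them are non-zero in $H^\bullet(M,\cO)$ by theorem \ref{main_A}. The higher Taylor coefficients of the Hamiltonian $\Theta$ thus give invariants that the vertex $\Theta_3$ alone does not.
\end{example}

\appendix
\section{The Integral Formula}
All spaces of smooth forms and of holomorphic functions carry their usual Fr\'echet topologies.

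\begin{proposition}\label{prop_eta}
Let $k<a$ and let $\psi$ be a linear functional on $H^q(\fg_N)$. There is a smooth, compactly supported, $\db$-closed form $\eta$ on $M$ such that $\psi(\mathrm{av}\,\tau_k[\alpha])=\int_M\alpha\wedge\eta$ for every $\db$-closed $(0,q)$-form $\alpha$.
\end{proposition}
\begin{proof}
We first check that the left side is continuous in $\alpha$. Locally on $B$, extend $\tilde o$ to a holomorphic family of maps $\tilde o_t$ into $M$, defined for small $t$, and consider
\[
\alpha\mapsto\frac1{k!}\frac{\partial^k}{\partial t^k}\Big|_{t=0}\tilde o_t^*\alpha .
\]
Since $k<a$, this does not depend on the extension. It defines a continuous operator $\Omega^{0,\bullet}(M)\to\Omega^{0,\bullet}(B)$. The operator is local, it commutes with $\db$, and on holomorphic functions it takes the coefficient of $t^k$. So it induces $\tau_k$.

Next let $\mathcal Z$ be the space of $q$-cocycles of $\fg_N$ with values in the holomorphic functions on $SL_n$. By Eq.~\ref{sharp} and the proof of prop.~\ref{prop_B}, the map
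\[
\mathcal Z\oplus\Omega^{0,q-1}(B)\longrightarrow\{\db\text{-closed }(0,q)\text{-forms on }B\},\qquad(z,\beta)\mapsto\phi^\sharp z+\db\beta
\]
is a continuous surjection of Fr\'echet spaces, and hence open. Its composite with $\mathrm{av}$ sends $(z,\beta)$ to the class of the average of $z$ over $SU(n)$, and this is continuous. So $\mathrm{av}$ is continuous on closed forms.

By the Hahn--Banach theorem, $\alpha\mapsto\psi(\mathrm{av}\,\tau_k[\alpha])$ extends to a continuous functional on $\Omega^{0,q}(M)$, that is, to a compactly supported current. This current is $\db$-closed because it vanishes on exact forms. Smooth forms and currents give two fine resolutions of the canonical sheaf, so they have the same cohomology with compact support \cite{Serre}. The current therefore differs from a smooth compactly supported closed form $\eta$ by $\db$ of a compactly supported current, and this difference vanishes on closed $\alpha$.
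\end{proof}

\end{document}
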